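# The Finite-Shot Capacity of Variational Quantum Classifiers: A Criterion for Every Encoding and a Closed Form for Amplitude and Angle Encoding

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines how much of the capacity of a Variational Quantum Classifier (VQC) is fixed by its data encoding alone. The capacity at $S$ shots is the largest number of encoded records that can be given arbitrary binary labels with measurement margin $S^{-1/2}$, when the ansatz, the optimizer and the readout are all ideal. For every encoding, we prove that this number is characterized by a semidefinite condition: the states must have biorthogonal observables $B_i$ with $\sum_i B_i^2\preceq SI$. The characterization loses only absolute constants, in both the number of records and the number of shots, and does not depend on the dimension. We then evaluate it for a family of encodings that contains both amplitude and angle encoding. For angle encoding on $n$ qubits, the capacity is

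$$\Theta\Big(\sum_{k=0}^n \binom nk \min\{2^k,S\}\Big),$$

uniformly in $n$ and $S$. It is optimal among all $n$-qubit encodings up to $S=2^{n/2}$. It then falls exponentially below the known bound $O(\min\{2^nS,3^n\})$, and reaches the $3^n$ scale of Cover's theorem only at $S=2^{2n/3+o(n)}$. The same curve is the sharp threshold, in the exponent, for fitting random labels from any fixed number of classes.

## 1 Introduction

A VQC used for intrusion detection encodes a network record as a quantum state, applies a trained circuit, and converts measurement outcomes into a label. When it performs poorly, any of these stages may be responsible, and so may the optimizer.

Thomos and Andronikos [1] met this difficulty on the NSL-KDD benchmark. Their 4-qubit amplitude-encoded VQC reached 88% binary accuracy, but only 9% on its own training data in a balanced 22-class task. They suspected a capacity limit of the encoding, while stating that their experiments could not isolate it. As a remedy they proposed angle encoding on 16 qubits, on the strength of Cover's theorem [2].

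Cover's theorem counts the labelings that are linearly separable, however small the margin. A quantum classifier estimates its output from finitely many shots, so a very small margin is of no use to it. This leads to the question studied here:

> *If the circuit, the optimizer and the readout are perfect, how many arbitrary labels can a given encoding support with a given number of shots?*

We answer it up to absolute constants, by a criterion valid for every encoding and by an explicit formula for the two encodings considered in [1].

### 1.1 Related work

In a follow-up study, Thomos and Andronikos [3] compared the two encodings experimentally and traced most of the lost accuracy to the readout. Wang et al. [4] showed that amplitude encoding can create a barrier in the training loss under assumptions on the data. Neither work determines the capacity of an encoding.

The quantity we study is a fat-shattering dimension. The closest earlier result is due to Cheng, Hsieh and Yeh [5], who proved the bound $O(d/\gamma^2)$ for two-outcome measurements in dimension $d$ at margin $\gamma$. It does not depend on the encoding, and it is still the bound used in recent finite-shot analyses [6]. Gyurik et al. [7] bounded the dimension through the Frobenius norm of the observable. Banchi et al. [8], Caro et al. [9] and Ryu et al. [10] gave generalization bounds that depend on the encoding. These are upper bounds. For angle encoding, the best capacity bound we know of is $O(\min\{2^nS,3^n\})$, where $3^n$ is the dimension of the linear span of the encoded states.

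Hu et al. [11] introduced a finite-shot notion of expressive capacity for least-squares regression from the outcomes of a given measurement. Our setting concerns classification, and the measurement is chosen after the labels.

Our methods come from convex geometry. Theorem 3.2 is in the spirit of Elton's theorem [12, 13], whose guaranteed fraction of shattered points shrinks with the margin. The fraction obtained here does not. The counting lemma we use is due to Rudelson and Vershynin [14]. The splitting of a kernel spectrum into a head and a tail, used in Section 4, is a standard device for kernel classes [15].

**Contribution.** Our results are the following.

- **A criterion for every encoding.** Capacity is equivalent to the existence of a biorthogonal system with bounded square sum, with no logarithmic loss (Theorem 3.2). As a consequence, capacities multiply under tensor products, up to constants independent of the number of factors (Corollary 3.4).
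- **A closed form for amplitude and angle encoding.** We give matching upper and lower bounds for all products of real amplitude-encoded blocks and all shot budgets (Theorem 4.1).
- **A finite-shot counterpart of Cover's theorem.** For angle encoding, we find the exact exponent relating records to shots (Corollary 4.3), and prove that it is a sharp threshold for multiclass random labels (Corollary 5.2).

### Organization

Section 2 defines the model and states the external results we use. Section 3 proves the general criterion. Sections 4 and 5 treat binary and multiclass classification, respectively. Section 6 discusses the consequences and the limitations.

## 2 Model architecture & capacity

### 2.1 Encoding, ansatz & readout

An *encoding* is a fixed family of density matrices $\rho_x$ on $\mathbb C^d$, indexed by the records $x$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Frobenius norms.

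A circuit followed by a readout with values in $[-1,1]$ has mean output $\operatorname{tr}(O\rho_x)$, for a Hermitian $O$ with $\|O\|\le1$. We call such an $O$ *admissible*. Conversely, on a register of qubits every admissible $O$ is realized by a parity readout with one ancilla. Indeed,

$$\begin{pmatrix}O&\sqrt{I-O^2}\\ \sqrt{I-O^2}&-O\end{pmatrix}$$

is a traceless Hermitian involution, so it is unitarily equivalent to the parity operator. Allowing all admissible $O$ therefore removes the ansatz, the optimizer and the readout as sources of error.

### 2.2 Margins, shots & shattering

**Definition 2.1: Capacity.** States $\rho_1,\dots,\rho_m$ are *shattered with margin* $\gamma$ if, for every $y\in\{\pm1\}^m$, some admissible $O$ satisfies $y_i\operatorname{tr}(O\rho_i)\ge\gamma$ for all $i$. For $S\ge1$, the *capacity* $\operatorname{Cap}(S)$ is the largest number of encoded states that are shattered with margin $S^{-1/2}$.

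The parameter $S$ is the number of shots per record, up to a constant. With margin $S^{-1/2}$, a majority vote over at least $4S$ shots errs with probability at most $e^{-2}$, by Hoeffding's inequality. Conversely, if a majority vote over $S$ shots is correct with probability $2/3$, Pinsker's inequality forces a margin of at least $1/(5\sqrt S)$.

**Lemma 2.2: Shattering and cubes.** Let $\mathcal K\subset\mathbb R^m$ be compact and convex, and let $z\in\mathbb R^m$. Suppose that for every $y\in\{\pm1\}^m$ some $v\in\mathcal K$ has $y_i(v_i-z_i)\ge\gamma$ for all $i$. Then $\mathcal K\supset z+[-\gamma,\gamma]^m$. If $\mathcal K=-\mathcal K$, then also $\mathcal K\supset[-\gamma,\gamma]^m$.

*Proof.* Given $w\in\mathbb R^m$, choose $y$ to be its sign pattern. Then $\langle w,v-z\rangle\ge\gamma\sum_i|w_i|$, so the support function of $\mathcal K-z$ dominates that of the cube. In the symmetric case, average the cubes centered at $z$ and $-z$. ∎

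Given $\rho_1,\dots,\rho_m$, we put

$$\Phi(O)=\big(\operatorname{tr}(O\rho_i)\big)_{i\le m},\qquad \mathcal K=\{\Phi(O):O\text{ admissible}\}.\tag{1}$$

Let $\pi_J$ be the projection onto the coordinates in $J$. By Lemma 2.2, the states indexed by $J$ are shattered with margin $\gamma$ exactly when $\pi_J\mathcal K$ contains a translate of $[-\gamma,\gamma]^J$. In particular, allowing a separate threshold for each record does not change the capacity.

### 2.3 External results

We use the following published theorems. Here $\omega_m$ is the volume of the Euclidean unit ball in $\mathbb R^m$, and $\mathcal K^\circ$ is the polar body of $\mathcal K$.

**(T1) Volume ratio.** There is an absolute constant $v_0$ such that the unit ball of every $m$-dimensional real subspace of the trace class contains a centered ellipsoid with at least $v_0^{-m}$ times its volume. This holds because the trace class has cotype 2 [16], and cotype 2 bounds the volume ratio [17].

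**(T2) Reverse Santaló inequality** [17]. There is an absolute $c_0>0$ such that $\operatorname{vol}(\mathcal K)\operatorname{vol}(\mathcal K^\circ)\ge c_0^m\omega_m^2$ for every symmetric convex body $\mathcal K\subset\mathbb R^m$.

**(T3) Noncommutative little Grothendieck inequality** [18, 19]. If $u$ is a complex-linear map from the $d\times d$ matrices, with the operator norm, to a Hilbert space, then

$$\sum_i|u(a_i)|^2\le\|u\|^2\Big(\big\|\sum_i a_i^*a_i\big\|+\big\|\sum_i a_ia_i^*\big\|\Big).$$

**(T4) Restricted invertibility** [20, with $\varepsilon=1/2$]. If $P$ is an orthogonal projection of rank $r$ on $\mathbb R^m$, then some principal submatrix $P_{JJ}$ with $|J|\ge\lfloor r/4\rfloor$ satisfies $P_{JJ}\succeq \frac r{4m}I$.

**(T5) Matrix concentration** [21]. Let $X_i$ be independent Hermitian $d\times d$ random matrices with $\|X_i\|\le R$. If all $X_i\succeq0$, then $\mathbb E\|\sum X_i\|\le2\|\sum\mathbb EX_i\|+R\ln d$. If all $\mathbb EX_i=0$ and $\|\sum\mathbb EX_i^2\|\le V$, then

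$$\Pr\Big[\big\|\sum X_i\big\|\ge u\Big]\le2d\exp\Big(-\frac{u^2}{2V+2Ru/3}\Big).$$

**(T6) Entropy bound** [13]. A class $\mathcal G$ of functions bounded by 1 *$t$-shatters* a finite set if there are levels $h_i$ such that every pattern of the conditions $g(x_i)\le h_i$ and $g(x_i)\ge h_i+t$ is realized by some $g\in\mathcal G$. Let $\operatorname{vc}(t)$ be the largest size of such a set. For $0<t<1$ and any probability measure $\mu$, the class has a $t$-net in $L_2(\mu)$, made of its own members, of size at most $(2/t)^{C\operatorname{vc}(ct)}$. The constants $C,c>0$ are absolute.

## 3 A capacity criterion for every encoding

### 3.1 Dual systems & the main theorem

**Definition 3.1: Dual system.** Hermitian matrices $B_1,\dots,B_m$ form a *dual system of cost* $S$ for $\rho_1,\dots,\rho_m$ if

$$\operatorname{tr}(B_i\rho_j)=\delta_{ij}\qquad\text{and}\qquad\sum_{i=1}^mB_i^2\preceq SI.$$

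Let $N(S)$ be the largest number of encoded states that have such a system.

For given states, the least cost is the value of a single semidefinite program, by a Schur complement. Definition 2.1, in contrast, quantifies over $2^m$ labelings.

**Theorem 3.2: The capacity criterion.** There is an absolute constant $a\in(0,1)$ such that the following hold for arbitrary states in any dimension.

1. States shattered with margin $S^{-1/2}$ have a dual system of cost $S$.
2. If $m$ states have a dual system of cost $S$, then for every $\varepsilon\in(0,1)$ at least $(1-\varepsilon)m$ of them are shattered with margin $a^{1/\varepsilon}S^{-1/2}$.

In particular, with $C_1=a^{-4}$, every encoding satisfies

$$\operatorname{Cap}(S)\le N(S)\le2\operatorname{Cap}(C_1S).\tag{2}$$

The obvious way to use a dual system is to normalize $\sum_iy_iB_i$. This cannot prove part 2. For example, take $d=2^m$, $\rho_i=(I+Z_i)/d$ and $B_i=Z_i$, where $Z_i$ is the Pauli $Z$ on qubit $i$. The cost is $S=m$, but $\|\sum_i y_iB_i\|=m$ for every $y$. The resulting margin is $(S\log_2d)^{-1/2}$ rather than $S^{-1/2}$. We avoid this loss by estimating the volume of $\mathcal K$.

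### 3.2 From volume to shattering

The next lemma is a form of the cell-counting theorem of Rudelson and Vershynin [14]. We include a proof for completeness. By convention, the projection onto the empty set of coordinates has volume 1.

**Lemma 3.3: Cell counting.** Let $\mathcal K\subset\mathbb R^m$ be a convex body and $t>0$. Let $\mathcal J$ be the family of sets $J$, including $\emptyset$, for which $\pi_J\mathcal K$ contains a translate of $[0,t]^J$. Then

$$\operatorname{vol}(\mathcal K)\le\sum_{J\in\mathcal J}t^{\,m-|J|}\operatorname{vol}(\pi_J\mathcal K).$$

*Proof.* By scaling, assume $t=1$. Let $\mathcal A\subset\mathbb Z^m$ be finite and nonempty. Say that $\mathcal A$ *surrounds* a pair $(J,z)$, with $z\in\mathbb Z^J$, if every pattern of the conditions $p_j\le z_j$ and $p_j\ge z_j+1$, for $j\in J$, is realized by some $p\in\mathcal A$.

We claim that $\mathcal A$ surrounds at least $|\mathcal A|$ pairs. A single point surrounds the empty pair. If $|\mathcal A|>1$, choose a coordinate $j$ and an integer $h$ that split $\mathcal A$ into nonempty parts $\mathcal A_-=\{p_j\le h\}$ and $\mathcal A_+=\{p_j\ge h+1\}$. A pair surrounded by either part is surrounded by $\mathcal A$.

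Suppose $(J,z)$ is surrounded by both parts. Then $j\notin J$, because otherwise $z_j+1\le h$ and $z_j\ge h+1$. The extended pair $(J\cup\{j\},(z,h))$ is then surrounded by $\mathcal A$ and by neither part. Hence the count for $\mathcal A$ is at least the sum of the counts for the two parts, and the claim follows by induction.

By averaging over translations, some translate $\mathcal K'$ of $\mathcal K$ contains a set $\mathcal A$ of at least $\operatorname{vol}(\mathcal K)$ integer points. If $\mathcal A$ surrounds $(J,z)$, Lemma 2.2 gives $z+[0,1]^J\subset\pi_J\mathcal K'$, so $J\in\mathcal J$. For fixed $J$ these cells have disjoint interiors, so there are at most $\operatorname{vol}(\pi_J\mathcal K)$ of them. ∎

### 3.3 Proof of Theorem 3.2

*Part 1.* Put $\gamma=S^{-1/2}$. By Lemma 2.2, for every $y$ there is an admissible $O_y$ with $\Phi(O_y)=\gamma y$. For uniformly random $y$, define $B_i=\gamma^{-1}\mathbb E[y_iO_y]$. Then $\operatorname{tr}(B_i\rho_j)=\mathbb E[y_iy_j]=\delta_{ij}$. For a unit vector $\psi$, Bessel's inequality gives

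$$\sum_i|B_i\psi|^2\le\gamma^{-2}\,\mathbb E|O_y\psi|^2\le S.$$

*Part 2.* Since $\Phi(B_i)=e_i$, the set $\mathcal K$ of (1) is a symmetric convex body. We proceed in four steps.

**Step 1: $\mathcal K$ is comparable in volume to an enclosing ellipsoid.** The support function of $\mathcal K$ is $w\mapsto\|\sum_iw_i\rho_i\|_1$. Thus $\mathcal K^\circ$ is the unit ball of an $m$-dimensional subspace of the trace class. Let $\mathcal E^\circ\subset\mathcal K^\circ$ be the ellipsoid given by (T1). Its polar $\mathcal E=\{z:z^THz\le1\}$ contains $\mathcal K$. With $\lambda=\max\{1,v_0/c_0\}$, (T1) and (T2) give

$$\operatorname{vol}(\mathcal E)=\frac{\omega_m^2}{\operatorname{vol}(\mathcal E^\circ)}\le\frac{v_0^m\omega_m^2}{\operatorname{vol}(\mathcal K^\circ)}\le\lambda^m\operatorname{vol}(\mathcal K).\tag{3}$$

**Step 2: The dual system bounds $\operatorname{tr}H$.** The map $u(O)=H^{1/2}\Phi(O)$ has norm at most 1 on Hermitian matrices, because $\mathcal K\subset\mathcal E$. Its complex-linear extension has norm at most $\sqrt2$, since the Hermitian real and imaginary parts of a contraction are contractions. By (T3),

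$$\operatorname{tr}H=\sum_i|u(B_i)|^2\le4\big\|\sum_iB_i^2\big\|\le4S.\tag{4}$$

**Step 3: Coordinate projections have small volume.** Let $J\subset[m]$ and $k=m-|J|\ge1$. We have

$$\operatorname{vol}(\pi_J\mathcal E)=\omega_{m-k}\det\big((H^{-1})_{JJ}\big)^{1/2},\qquad \operatorname{vol}(\mathcal E)=\omega_m(\det H)^{-1/2}.$$

Jacobi's identity states that $\det((H^{-1})_{JJ})=\det(H_{J^cJ^c})/\det H$. Combining it with the arithmetic–geometric mean inequality and (4),

$$\frac{\operatorname{vol}(\pi_J\mathcal E)}{\operatorname{vol}(\mathcal E)}=\frac{\omega_{m-k}}{\omega_m}\det(H_{J^cJ^c})^{1/2}\le\frac{\omega_{m-k}}{\omega_m}\Big(\frac{4S}k\Big)^{k/2}.$$

The unit ball of $\mathbb R^m$ contains $2^{-1/2}$ times the product of the unit balls of $\mathbb R^{m-k}$ and $\mathbb R^k$. The last of these contains a cube of side $2/\sqrt k$. Hence $\omega_m\ge2^{-m/2}\omega_{m-k}(4/k)^{k/2}$. Together with (3), this gives

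$$\operatorname{vol}(\pi_J\mathcal K)\le(\sqrt2\,\lambda)^m\,S^{k/2}\operatorname{vol}(\mathcal K).\tag{5}$$

**Step 4: Counting.** Let $t=(3\lambda)^{-1/\varepsilon}S^{-1/2}$. Suppose that every $J$ shattered with margin $t/2$ has $m-|J|>\varepsilon m$. There are at most $2^m$ such sets, and $t\sqrt S<1$. Lemma 3.3 and (5) then yield

$$1\le2^m(\sqrt2\,\lambda)^m(t\sqrt S)^{\varepsilon m}=\Big(\frac{2\sqrt2}3\Big)^m,$$

which is false. So some $J$ with $|J|\ge(1-\varepsilon)m$ is shattered with margin $t/2\ge(6\lambda)^{-1/\varepsilon}S^{-1/2}$. This proves part 2 with $a=1/(6\lambda)$. Taking $\varepsilon=1/2$ gives (2). ∎

**Corollary 3.4: Products of encodings.** Let $\operatorname{Cap}_1,\dots,\operatorname{Cap}_n$ be the capacities of $n$ encodings. The capacity of their tensor product satisfies

$$\operatorname{Cap}(C_1S_1\cdots S_n)\ge\tfrac12\prod_{j=1}^n\operatorname{Cap}_j(S_j).$$

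*Proof.* Part 1 gives a dual system for each factor. The tensor products of their members form a dual system of cost $S_1\cdots S_n$. Now apply (2) once. ∎

## 4 Binary classification: amplitude & angle encoding

### 4.1 Block encodings & the capacity formula

Fix integers $n\ge1$ and $q\ge2$. The *$(n,q)$ block encoding* maps unit vectors $x_1,\dots,x_n\in\mathbb R^q$ to

$$\rho_x=x_1x_1^T\otimes\cdots\otimes x_nx_n^T,\qquad d=q^n.$$

The case $n=1$ is amplitude encoding. The case $q=2$ is angle encoding, since $R_y(\phi)|0\rangle=(\cos\frac\phi2,\sin\frac\phi2)$. A fixed entangling layer after the encoding can be absorbed into $O$, so it leaves the capacity unchanged. Define

$$b=\frac{q+2}2,\qquad w_k=\min\{b^k,S\},\qquad F(S)=\sum_{k=0}^n\binom nk(q-1)^k\,w_k.\tag{6}$$

We will use that $F(S)\le dS$, and that $F(\alpha S)\le\alpha F(S)$ for $\alpha\ge1$.

**Theorem 4.1: Capacity of block encodings.** There is an absolute constant $c>0$ such that, for all $n\ge1$, $q\ge2$ and $S\ge1$,

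$$c\,F(S)\le\operatorname{Cap}(S)\le2F(S).$$

For the proof, put $W_j=qx_jx_j^T-I$. For $T\subset[n]$, let $W_T(x)$ act as $W_j$ on each block $j\in T$ and as the identity on the other blocks. Then

$$\rho_x=\frac1d\sum_{T\subset[n]}W_T(x).\tag{7}$$

Each $W_j$ is real, symmetric and traceless, with eigenvalues $q-1$ and $-1$. The real symmetric traceless $q\times q$ matrices form a space of dimension $(q-1)b$. Hence, as $x$ varies, $W_T(x)$ stays in a fixed space of dimension $((q-1)b)^{|T|}$. These spaces are mutually orthogonal, and $\|W_T(x)\|_2^2=d(q-1)^{|T|}$.

### 4.2 The upper bound

Call $T$ a *head* set if $b^{|T|}\le S$, and a *tail* set otherwise. Split (7) accordingly as $\rho_x=\rho_x'+\rho_x''$, and put

$$r=\sum_{T\text{ head}}((q-1)b)^{|T|},\qquad\tau=\sum_{T\text{ tail}}(q-1)^{|T|}.$$

The heads $\rho_x'$ lie in a space of dimension $r$. Every tail satisfies $\|\rho_x''\|_2^2=\tau/d$. Moreover, $F(S)=r+S\tau$.

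Suppose $m$ encoded states have a dual system of cost $S$. Then the $m\times m$ identity equals $M'+M''$, where $M'_{ij}=\operatorname{tr}(B_i\rho_j')$ and $M''_{ij}=\operatorname{tr}(B_i\rho_j'')$. The matrix $M'$ has rank at most $r$. By the Cauchy–Schwarz inequality for Schatten norms,

$$\|M''\|_1\le\Big(\sum_i\|B_i\|_2^2\Big)^{1/2}\Big(\sum_j\|\rho_j''\|_2^2\Big)^{1/2}\le\sqrt{dS}\,\sqrt{m\tau/d}.$$

Let $P$ be the orthogonal projection onto the kernel of $M'$. Then

$$m-r\le\operatorname{tr}P=\operatorname{tr}(M''P)\le\sqrt{mS\tau}\le\tfrac12(m+S\tau).$$

Therefore $m\le2r+S\tau\le2F(S)$, and (2) gives $\operatorname{Cap}(S)\le2F(S)$.

For an arbitrary encoding, the same argument with an empty head and $\|\rho_j\|_2\le1$ recovers the bound $\operatorname{Cap}(S)\le dS$ of [5].

### 4.3 The lower bound

Write $F=F(S)$. Define

$$A_x=\sum_Tw_{|T|}W_T(x),\qquad \kappa(x,x')=\operatorname{tr}(A_x\rho_{x'})=\sum_Tw_{|T|}\prod_{j\in T}\big(q\langle x_j,x_j'\rangle^2-1\big).$$

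The kernel $\kappa$ is positive semidefinite, because by (7) it equals $d^{-1}\sum_Tw_{|T|}\operatorname{tr}(W_T(x)W_T(x'))$. A record is called *uniform* if its blocks are independent and uniformly distributed on the unit sphere.

**Lemma 4.2: Moments.** For every $x$ we have $\kappa(x,x)=F$ and $\|A_x\|\le F$. For uniform $x$ and any fixed $x'$,

$$\mathbb EA_x^2\preceq SF\,I,\qquad\mathbb E\,\kappa(x,x')^2\le F.$$

*Proof.* The first two statements follow from (6) and $\|W_j\|=q-1$.

Next, $\mathbb EW_j=0$ and $W_j^2=(q-2)W_j+(q-1)I$. By independence of the blocks, the cross terms in $\mathbb EA_x^2$ vanish. Using $w_k\le S$,

$$\mathbb EA_x^2=\sum_Tw_{|T|}^2(q-1)^{|T|}I\preceq SF\,I.$$

Finally, $\mathbb E\langle x_j,x_j'\rangle^2=1/q$ and $\mathbb E\langle x_j,x_j'\rangle^4=3/(q(q+2))$. So $q\langle x_j,x_j'\rangle^2-1$ has mean 0 and variance $(q-1)/b$. Using $w_k\le b^k$,

$$\mathbb E\,\kappa(x,x')^2=\sum_Tw_{|T|}^2\Big(\frac{q-1}b\Big)^{|T|}\le F.\qquad∎$$

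**Step 1: A dual system from random records.** We show that

$$N\big(1024(S+\ln d)\big)\ge F/512.\tag{8}$$

A single state has the dual system $B_1=I$, so we may assume $F\ge512$. Draw $m=\lfloor F/32\rfloor$ independent uniform records $x^1,\dots,x^m$, and put $G_{ij}=\kappa(x^i,x^j)/F$. By Lemma 4.2 and (T5),

$$\mathbb E\|G-I\|_2^2\le\frac{m^2}F\le\frac m{32},\qquad \mathbb E\Big\|\sum_i\frac{A_{x^i}^2}{F^2}\Big\|\le2S+\ln d.$$

By Markov's inequality, with probability at least $1/4$ we have both

$$\|G-I\|_2^2\le\frac m8\qquad\text{and}\qquad\sum_i\frac{A_{x^i}^2}{F^2}\preceq(4S+2\ln d)I.$$

Fix such records. At most $m/2$ eigenvalues of $G$ lie below $1/2$, and $G\succeq0$. Thus $G\succeq P/2$ for an orthogonal projection $P$ of rank at least $m/2$. By (T4), there is a set $J$ with $G_{JJ}\succeq I/16$ and

$$|J|\ge\lfloor m/8\rfloor=\lfloor F/256\rfloor\ge F/512.$$

For $i\in J$, define

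$$B_i=\frac1F\sum_{j\in J}\big((G_{JJ})^{-1}\big)_{ij}A_{x^j}.$$

Then $\operatorname{tr}(B_i\rho_{x^l})=\delta_{il}$ for $i,l\in J$. For every unit vector $\psi$,

$$\sum_{i\in J}|B_i\psi|^2\le16^2\sum_{j\in J}\frac{|A_{x^j}\psi|^2}{F^2}\le256(4S+2\ln d).$$

This proves (8).

**Step 2: Removing $\ln d$.** We show that

$$N(2^{13}S)\ge2^{-11}F(S).\tag{9}$$

Dual systems supported on mutually orthogonal subspaces can be merged without increasing the cost. We use this to apply (8) to smaller block encodings, whose functions (6) we denote by $F_{n',q'}$.

*Case $q\ge2S$.* Put $q'=\lceil2S\rceil\le q$. Confine $x_1$ to one of $\lfloor q/q'\rfloor$ mutually orthogonal subspaces of dimension $q'$, and set every other block to a basis vector. This gives at least $d/(2q')$ orthogonal copies of the $(1,q')$ encoding.

Since $(q'+2)/2\ge S$, we have $F_{1,q'}(S)\ge(q'-1)S\ge q'S/2$. Also $\ln q'\le2S$. Applying (8) to each copy gives $N(3072\,S)\ge dS/2048\ge F(S)/2048$.

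*Case $q<2S$.* Then $S>1$. Put $\ell=\lceil2\log_2S\rceil$. With $u=\ln S$,

$$\ell\ln q\le\Big(\frac{2u}{\ln2}+1\Big)(u+\ln2)\le6\Big(1+u+\frac{u^2}2\Big)\le6S.$$

If $n\le\ell$, then $\ln d\le6S$, and (8) implies (9).

If $n>\ell$, set the last $n-\ell$ blocks to basis vectors. This gives $q^{n-\ell}$ orthogonal copies of the $(\ell,q)$ encoding. For $k\ge\ell/2$ we have $b^k\ge2^{\ell/2}\ge S$. Comparing the terms $k$ and $\ell-k$,

$$F_{\ell,q}(S)\ge S\sum_{k\ge\ell/2}\binom\ell k(q-1)^k\ge\tfrac12Sq^\ell.$$

Applying (8) to each copy gives $N(7168\,S)\ge dS/1024\ge F(S)/1024$. This proves (9).

**Step 3: From dual systems to capacity.** Put $C_2=2^{13}C_1$. If $S\ge C_2$, then (2) and (9) give

$$\operatorname{Cap}(S)\ge2^{-12}F(S/C_2)\ge2^{-12}F(S)/C_2.$$

If $S<C_2$, the $d$ basis states are shattered with margin 1, so $\operatorname{Cap}(S)\ge d\ge F(S)/C_2$. This completes the proof of Theorem 4.1. ∎

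### 4.4 The three regimes of angle encoding

Let $h$ denote the binary entropy function, and define

$$R(s)=\begin{cases}1+s,&0\le s\le\frac12,\\ h(s)+s,&\frac12\le s\le\frac23,\\ \log_23,&s\ge\frac23.\end{cases}$$

**Corollary 4.3: Records versus shots.** For angle encoding on $n$ qubits,

$$\operatorname{Cap}(S)=\Theta\Big(\sum_{k=0}^n\binom nk\min\{2^k,S\}\Big).$$

This is $\Theta(2^nS)$ for $S\le2^{n/2}$. For every fixed $s\ge0$,

$$\lim_{n\to\infty}\tfrac1n\log_2\operatorname{Cap}(2^{sn})=R(s).$$

*Proof.* Take $q=2$ in Theorem 4.1. If $S\le2^{n/2}$, the terms with $k\ge n/2$ already contribute at least $2^{n-1}S$.

The sum is within a factor $n+1$ of its largest term, and $\binom nk$ is within a factor $n+1$ of $2^{nh(k/n)}$. So the limit equals $\max_{0\le u\le1}\big(h(u)+\min\{u,s\}\big)$. The function $h$ peaks at $1/2$, and $h(u)+u$ peaks at $2/3$ with value $\log_23$. The maximum is therefore attained at $u=1/2$, $u=s$ and $u=2/3$ in the three ranges. ∎

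For $1/2<s<2/3$, we have $R(s)<\min\{1+s,\log_23\}$. The earlier bound is thus too large by a factor exponential in $n$ throughout this range.

Table 1 evaluates (6) for four ways of loading 16 features. Its first row is the encoding tested in [1], and its last row is the one proposed there.

**Table 1.** Values of the formula $F$, which equals the capacity up to absolute constants.

| Encoding | $(n,q)$ | Qubits | $F(1)$ | $F(1024)$ | $F(\infty)$ |
|---|---|---|---|---|---|
| Amplitude | $(1,16)$ | 4 | 16 | 136 | 136 |
| Two blocks | $(2,8)$ | 6 | 64 | 1,296 | 1,296 |
| Four blocks | $(4,4)$ | 8 | 256 | 10,000 | 10,000 |
| Angle | $(16,2)$ | 16 | 65,536 | 26,553,153 | 43,046,721 |

## 5 Multiclass classification: the in-sample probe

### 5.1 A sharp threshold for random labels

In [1], capacity is probed by evaluating a multiclass model on its own training data. We analyze this probe in Cover's setting, where the labels are random.

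Fix a block encoding, and give $m$ records independent uniform labels $y_i\in[K]$, where $K\ge2$. A measurement $(E_1,\dots,E_K)$, with $E_k\succeq0$ and $\sum_kE_k=I$, *resolves* record $i$ at $S$ shots if

$$\operatorname{tr}\big((E_{y_i}-E_l)\rho_{x^i}\big)\ge S^{-1/2}\quad\text{for all }l\ne y_i.$$

Let $\operatorname{Acc}(S)$ be the expected fraction of records resolved by the best measurement, chosen after seeing the records and the labels.

**Theorem 5.1: Random labels.**

1. For arbitrary records, $\operatorname{Acc}(S)\le\frac1K+CK^2\big(F(S)/m\big)^{1/5}$, where $C$ is an absolute constant.
2. Let the records be independent and uniform, let $0<\varepsilon<1$, and suppose $m\le\varepsilon F(S)$. With $L=\ln(2dK/\varepsilon)$,

$$\operatorname{Acc}\big(16K^2L(S+L)\big)\ge1-9\varepsilon.$$

*Proof.* Write $F=F(S)$ and $\xi_{ik}=\mathbf 1[y_i=k]-1/K$.

*Part 1.* We may assume $F<m$. Let $\chi(u)=\min\{1,\max\{0,u\}\}$, and let $\mathcal G$ consist of the functions $x\mapsto\chi(\sqrt S\operatorname{tr}(O\rho_x))$ with $O$ admissible.

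Suppose $\mathcal G$ $t$-shatters a set with levels $h_i$. Then $0\le h_i\le1-t$, so the same patterns of inequalities hold without $\chi$. By Lemma 2.2, the set is shattered with margin $t/(2\sqrt S)$. Theorem 4.1 bounds its size by $2F(4S/t^2)\le8F/t^2$. By (T6), on the given records $\mathcal G$ has a $t$-net of size at most $\exp(C'Ft^{-3})$, with $C'$ absolute.

Given a measurement, define

$$\varphi_k(x)=\min_{l\ne k}\chi\big(\sqrt S\operatorname{tr}((E_k-E_l)\rho_x)\big).$$

At each $x$, at most one $\varphi_k(x)$ is positive, so $\sum_k\varphi_k\le1$. A resolved record has $\varphi_{y_i}(x^i)=1$. Hence the resolved fraction is at most

$$\frac1m\sum_i\varphi_{y_i}(x^i)\le\frac1K+\sum_{k=1}^K\frac1m\sum_i\xi_{ik}\varphi_k(x^i).$$

Each $E_k-E_l$ is admissible, so $\varphi_k$ is a minimum of $K-1$ members of $\mathcal G$. It therefore lies within mean absolute distance $Kt$ of one of at most $\exp(C'KFt^{-3})$ fixed $[0,1]$-valued functions. Applying Hoeffding's maximal inequality for each $k$,

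$$\operatorname{Acc}(S)\le\frac1K+K\Big(Kt+\sqrt{\frac{C'KF}{2mt^3}}\Big).$$

Taking $t=(F/m)^{1/5}$ proves part 1.

*Part 2.* Put $M_k=\sum_i\xi_{ik}A_{x^i}$, so that $\sum_kM_k=0$. By Lemma 4.2, the second inequality in (T5) applies with $R=F$ and $V=SF^2$. For $u=F(\sqrt{2SL}+L)$, it gives

$$\Pr\big[\|M_k\|\ge u\big]\le2de^{-L}=\varepsilon/K.$$

So, with probability at least $1-\varepsilon$, the matrices $E_k=(I+M_k/u)/K$ form a measurement.

Fix $i$, condition on $x^i$ and $y_i$, and take $l\ne y_i$. Then

$$\operatorname{tr}\big((M_{y_i}-M_l)\rho_{x^i}\big)=F+\sum_{j\ne i}\big(\mathbf 1[y_j=y_i]-\mathbf 1[y_j=l]\big)\kappa(x^j,x^i).$$

The summands are independent and centered, and each has variance at most $2F/K$ by Lemma 4.2. By Chebyshev's inequality and a union bound over $l$, all $K-1$ of these traces are at least $F/2$, except with probability $8m/F\le8\varepsilon$.

Thus, with probability at least $1-9\varepsilon$, record $i$ has margin at least

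$$\frac F{2Ku}\ge\big(16K^2L(S+L)\big)^{-1/2}.$$

Averaging over $i$ proves part 2. ∎

**Corollary 5.2: Cover's threshold at finite shots.** Fix $K\ge2$ and $r,s>0$. Use angle encoding on $n$ qubits, with $m=\lceil2^{rn}\rceil$ records and $S=2^{sn}$. As $n\to\infty$:

- If $r<R(s)$ and the angles are independent and uniform on $[0,2\pi)$, then $\operatorname{Acc}(S)\to1$.
- If $r>R(s)$, then $\limsup\operatorname{Acc}(S)\le1/K$ for every choice of records.

*Proof.* The proof of Corollary 4.3 gives $F(2^{sn})=2^{R(s)n+o(n)}$. The second statement therefore follows from part 1 of Theorem 5.1.

For the first, use the continuity of $R$ to choose $0<s'<s$ with $r<R(s')$. Apply part 2 with $2^{s'n}$ in place of $S$ and with $\varepsilon=1/n$. Then $L=O(n)$, so the required shot parameter is below $2^{sn}$ for large $n$. ∎

### 5.2 Interpreting a failed probe

Theorem 5.1 allows a full $K$-outcome measurement. A probe with a smaller readout can fail for a reason unrelated to the encoding.

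As described in [1], the 22-class experiment shares the configuration of the binary one, which includes a parity readout. A classifier that outputs only two labels is correct on at most 400 of the 4,400 balanced samples, that is, on 9.09% of them. This matches the reported pattern of two classes with recall 1.00 and twenty with recall 0. We have not examined the implementation. If the readout was as described, the 9% figure is the ceiling of that readout and does not measure the capacity of the encoding.

## 6 Discussion & Conclusions

### 6.1 What the encoding alone determines

Once the circuit, the optimizer and the readout are ideal, the remaining limit is described by Theorem 3.2, for pure or mixed states in any dimension. For amplitude encoding of $q$ features, the capacity is $\Theta(\min\{qS,q^2\})$. Additional shots stop increasing its order once $S$ is comparable to $q$.

### 6.2 The route through angle encoding

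The proposal of [1] to move to angle encoding is supported by Corollary 4.3. For $S\le2^{n/2}$, no encoding on $n$ qubits has a larger capacity, up to a constant factor.

The appeal to Cover's theorem, however, needs a qualification. With polynomially many shots, the capacity is $2^n$ times a polynomial. Reaching $3^{n-o(n)}$ requires $2^{2n/3-o(n)}$ shots per record. No fixed rescaling of the features avoids this cost, because the upper bounds hold for all records.

### 6.3 Limitations & future directions

First, capacity concerns arbitrary or random labels. Structured labels can be fitted on far larger data sets, so our theorems do not predict the accuracy on NSL-KDD. We report no experiments.

Second, the lower bounds allow unrestricted circuits and suitably spread records. A shallow ansatz or clustered data may achieve much less. We have not optimized the constants, and the lower bound of Theorem 4.1 is not numerically informative at the sizes in Table 1.

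Third, the model repeats one measurement and compares mean outputs. Data re-uploading and joint measurements on several copies define different encodings. Theorem 3.2 applies to them when they are fixed in advance, but formula (6) does not. Encodings trained on the labels, and nonlinear processing of the individual shots, are outside our model.

Two problems remain open here: a closed form in the presence of local hardware noise, and the optimal dependence on the number of classes in Theorem 5.1.
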